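# Encoding triangulations of every genus by unicellular maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Despré, Gonçalves and Lévêque encoded essentially simple toroidal triangulations by unicellular maps with two stems per vertex and balanced cycles. We give a bijection of this kind in every genus g ≥ 1. We deduce a linear-time code of length n·log₂(256/27) + O(g log(n+g)). We also disprove, for every g ≥ 2, the conjecture they proposed as a route to higher genus.

## 1. Results

Maps lie on oriented surfaces and may have loops and multiple edges. A *small disc* is an open disc, made of triangular faces, edges and vertices, whose boundary walk has length 1 or 2. A triangulation of genus g ≥ 1 is *essentially simple* if it has no small disc, or equivalently if its universal cover is a simple graph. This is the class studied in [DGL]. A triangulation with n vertices has 3n+6g−6 edges and 2n+4g−4 faces.

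### Previous work

Poulalhon and Schaeffer [PS] encoded simple planar triangulations by trees with two *stems* (dangling half-edges) per vertex. Despré, Gonçalves and Lévêque [DGL] extended this to the torus, with a linear-time code of length n·log₂(256/27) + o(n).

Further toroidal bijections appear in [BL, BFL, FL]. Fusy and Lévêque [FL] explicitly leave higher genus open. The bijections known in all genera [CMS, Ch, Le] do not control short contractible cycles. I know of no earlier bijection that does so for g ≥ 2.

For simple triangulations of higher genus, the best codes I know are:

- 4n + O(g log n) bits, in time O((n+g)g) [CFL09];
- asymptotically optimal length for fixed topology, by a non-bijective method [CFL10];
- optimal length up to o(n) bits, in linear time, for fixed genus [Lu].

### The bijection

Let 𝒫_g(n) be the set of pairs (G,r), where G is a triangulation of genus g with n vertices and r is a vertex lying inside every small disc. These are the essentially simple triangulations of the surface punctured at r. They include every essentially simple G, with every choice of r.

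The *core* of a unicellular (one-face) map is obtained by deleting stems and repeatedly deleting leaves. Its vertices of degree at least 3 are *nodes*, and the paths between nodes are *branches*. Replacing each branch by an edge gives the *scheme*, which has at most 6g−3 edges.

Let 𝒰_g(n) be the set of unicellular maps of genus g with stems, with nodes coloured black or white, that have n−1 vertices other than black nodes and satisfy the following conditions.

- **(U1)** Every vertex that is not a node has exactly two stems.
- **(U2)** A black node has three branch ends and no stem. At a white node, the stems are paired bijectively with the branch ends. Each stem lies immediately left or right of its branch end, ignoring hanging trees.
- **(U3)** Every cycle has as many stems on its left as on its right. Here we count the stems at its non-node vertices and those paired with the branch ends it uses.

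**Theorem 1.** Let g ≥ 1. Every (G,r) ∈ 𝒫_g(n) has a canonical coloured scheme. When a half-edge of the scheme is marked on both sides, there is an explicit bijection between 𝒫_g(n) and 𝒰_g(n) that preserves the marked coloured scheme.

The next result removes the puncture exactly. Let Q_j be the set of quaternary plane trees of *size* j, that is, with j internal vertices.

**Theorem 2.** If (G,r) ∈ 𝒫_g(n) and G is not essentially simple, then (G,r) arises in a unique way from an essentially simple triangulation with n−j vertices, j ≥ 1, by replacing an edge with a triangulated digon containing r. For a given directed edge, the admissible digons are in bijection with {1,2,3} × Q_j.

**Theorem 3.** Essentially simple triangulations of genus g ≥ 1 with n vertices can be encoded in n·log₂(256/27) + O(g log(n+g)) bits. Encoding and decoding take time O(n+g) on a word RAM. The implied constants are absolute. For fixed g, the length is within O(log n) of optimal.

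Conjecture 1 of [DGL] asserts that every essentially simple triangulation of positive genus has an orientation whose outdegrees are positive multiples of 3 and whose dual has no directed non-contractible cycle.

**Theorem 4.** This conjecture is false for every g ≥ 2.

**Method and credit.** The bijection does not use the traversal algorithm of [PS, DGL], and for g = 1 it differs from that of [DGL]. Section 2 is a version of the mobile construction of [BDG, Ch], and schemes come from [CMS]. The one-hole case of Section 3 is a variant of the slice decomposition of [BG], related to the trees of [BF]. Our strips are analogous to the quadrilaterals of [BM]. The main new ingredients are the decomposition of *simple* strips (Proposition 8(b)) and the localisation of small discs (Lemma 9).

## 2. Labelled maps and mobiles

We view a map as a set of polygons with counterclockwise sides, each side being glued to a *mate*. To *turn* from a corner is to cross the side leaving it, reaching the next corner around the same vertex.

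A *labelling* ℓ assigns integers to vertices, differing by at most 1 along edges. Sides are then *up*, *down* or *flat*. The *height* of a non-flat side is its larger label. A non-flat edge is a *descent* of its upper end. A *sink* is a vertex without descents.

Our maps have finitely many faces, some of which may be holes. A *hole* is an infinite face whose boundary consists, in order, of:

- infinitely many up sides ending at a vertex A, the *rising border*;
- a flat or up side A→B, the *base*;
- infinitely many down sides starting at B, the *falling border*.

We require that **every vertex of a rising border, including A, has exactly one descent**. The *level* of the hole is ℓ(A)+ℓ(B). The hole is *even* or *odd* according to its level.

For an up side a, let σ(a) be the up side of the preceding descent, in turning order, at its upper end. Thus:

> (∗) The mate of a is the first down side met by turning from the end of σ(a).

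The *mobile* consists of the labelled faces, the pairing of flat sides, and σ. We draw it with a black vertex in each face and a *link* across each flat edge. For each up side not on a rising border, we also draw a link from its face to its end corner. The map vertices reached by links are white. Holes are leaves of the mobile.

**Lemma 5.** Take labelled faces, a label-preserving pairing of their flat sides, and a height-preserving permutation σ of their up sides that fixes the sides of rising borders. These form the mobile of exactly one labelled map, called its *closure*. The sinks of the closure correspond to the boundary walks of the mobile that meet no hole.

*Proof.* From a corner with leaving side s, move to the end of s if s is down, to the end of its mate if s is flat, and to the end of σ(s) if s is up. The orbits, called *contours*, are the boundary walks of the mobile, cut at the holes. Each is cyclic or runs from label −∞ back to label −∞.

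In a labelled map, a contour leaving a corner of label i visits the corners of label i in turning order, until it takes a down side of height i. This follows from (∗) by downward induction on i. Hence the mate of an up side is the next down side of the same height on its contour.

Conversely, this parenthesis matching defines a gluing that satisfies (∗). The corners of a sink are exactly the corners of minimum label on a cyclic contour. ∎

A *region* is a labelled map without sinks, whose finite faces are triangles, and whose vertices, edges and triangles form a contractible set. This set has the same Euler characteristic as the mobile, because each rising border is a path and contributes 1, as does its hole. So regions are exactly the closures of tree mobiles made of triangles and at least one hole.

A *wedge* is a region with one hole, and is even or odd with its hole. A *strip* is a region with two ordered holes. A region is *simple* if its graph is simple, or equivalently if it has no small disc.

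Uniqueness of descents on rising borders gives two facts.

- **(F1)** Distinct rising borders are disjoint. They avoid the vertex B of every odd hole.
- **(F2)** If a rising border meets a falling border, they coincide from there downward, forming a *ray*.

A wedge has one ray. A strip has two, each between borders of different holes. The *trivial wedge* is a bare ray, and it is odd.

## 3. Simple wedges and strips

We use two operations. In intermediate stages, an infinite face need not be a hole.

**Raising and lowering.** We always have ℓ(v) = min(ℓ(y)+d(v,y)), where y ranges over the sinks and the sufficiently low ray vertices. Suppose that A is the only sink and has label i. To *raise* A is to omit it from this minimum. The new labelling has no sink.

The inverse operation, *lowering A to i*, replaces ℓ by min(ℓ, i+d(·,A)). It applies to any labelling without sinks in which ℓ(A) > i.

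Raising decreases no label and fixes every vertex that has an infinite descending path. In particular, vertices other than A of label at most i keep their labels and descents. Lowering fixes all vertices other than A of label at most i+1.

**Splitting and gluing.** Take a corner c of an infinite face in a contractible labelled map without sinks. The *leftmost geodesic* from c is obtained by turning until a down side is met, following it, and repeating.

Cutting along it gives two contractible maps: X₋, containing the side entering c, and X₊, containing the side leaving c. In X₊ each vertex of the cut has exactly one descent.

Conversely, glue a falling border of one map to a rising border of another, label by label. The seam is then a leftmost geodesic, and each seam vertex has as many descents as it had on the falling border. Both operations preserve simplicity, because a rising border in a simple map is an induced path.

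Now let X be a simple wedge or strip. Let H be a hole of **maximum** level μ, with base A→B. Put i = ℓ(A), and let A⁻ precede A on the rising border. In a strip, let H′ be the other hole, with base A′→B′ and level μ′ ≤ μ.

Call H *terminal* if μ is even and A lies on a falling border, or if μ is odd and A has no flat edge.

**Lemma 6 (one step).** Fix μ and, for strips, μ′ ≤ μ. The regions X with H non-terminal are in bijection with the pairs (X₋,X₊) of simple regions having holes H₋, H₊ of levels μ−1, μ+1. For wedges there is no other hole. For strips, exactly one of X₋, X₊ also has the hole H′ of level μ′. The step removes one triangle if μ is even and none if μ is odd.

*Proof.* **Even case, μ = 2i.** The side A→A⁻ lies in a triangle AA⁻C. Since A has only one descent, ℓ(C) = i. Simplicity gives A ≠ B and A ≠ C.

Delete the edge AA⁻. Now A is the only sink. Raise it, which gives it label i+1. The hole H′ avoids A and has labels at most i, so it is unaffected. The boundary of H has become

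…, A⁻, C, A, B, … with labels …, i−1, i, i+1, i, ….

Split at the corner at C. This gives holes H₋ and H₊ with bases A⁻→C and C→A.

Conversely, given any pair, glue the falling border of H₋ to the rising border of H₊. The top vertex A occurs only once on the infinite faces, because all their other corners have labels at most i. Lower A to i and add the edge AA⁻, closing a triangle. This edge is the only descent of A, so the result is a simple region, and H is non-terminal. The two constructions are inverse.

**Odd case, μ = 2i+1.** Turn around A from its corner in H, and let e = AC be the first flat edge met. The descent AA⁻ comes last in this order, so all edges before e lead to label i+1. By (F1), any other hole corner at A is followed by a down side, and so comes after e.

Slit e open from H. This divides A into two vertices, each with a copy of e: a vertex A⁺ carrying the edges before e, and a vertex A⁰ carrying those after e.

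Now A⁺ is the only sink. Raise it, which gives it label i+1. All other vertices on infinite faces have infinite descending paths and keep their labels. The only descent of A⁺ is its copy of e. The boundary of H has become

…, A⁰, C, A⁺, B, … with labels …, i, i, i+1, i+1, ….

Split at the corner at C. This gives holes H₋ and H₊ with bases A⁰→C and A⁺→B.

Conversely, given any pair, glue the two borders from label i downward. Apart from the corner at A⁺, the only corners of label i+1 on infinite faces are at B and possibly at the top of an odd hole H′. Neither vertex is A⁺, by simplicity and (F1). So lowering A⁺ to i changes no other label on these faces.

After lowering, A⁺C is flat and every other edge at A⁺ leads to label i+1. Fold the sides A⁰C and CA⁺ together. Altogether we have glued two simple graphs along a path induced in X₊, so the result is simple. The merged vertex A has one descent, and the folded edge is its first flat edge. The two constructions are inverse. ∎

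**Lemma 7 (last step).** The only terminal simple wedge is the trivial one. If H is terminal in a simple strip, then μ = μ′. Such strips correspond bijectively to simple odd wedges if μ is even, and to pairs of simple odd wedges if μ is odd. The number of triangles is preserved.

Here and below, wedges are taken up to a shift of labels.

*Proof.* A triangle on AA⁻ would give a flat edge at A. So for either parity, terminality puts A on a falling border.

Suppose this is the falling border of H. If μ is even, the base is a loop, which is excluded. If μ is odd, the base and the first falling edge both join A to B, so they coincide. By (F2), X is the trivial wedge.

Otherwise A lies on the falling border of H′. Delete the ray below A. This merges the holes and makes A the only sink.

If μ is even, then H′ has labels at most i, so A = B′. By (F1), H′ is even, and μ′ = μ. The merged boundary contains A′, A, B, all of label i. Raising A gives an odd wedge with base A′→A.

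If μ is odd, then A ≠ B′. This follows from (F1) when H′ is odd, and from the absence of flat edges at A when H′ is even. Hence ℓ(B′) = i+1 and μ′ = μ. The merged boundary contains A′, B′, A, B, with labels i, i+1, i, i+1. All neighbours of A have label i+1, and raising fixes B and B′. So raising gives A label i+2. Splitting at B′ gives two odd wedges.

To invert either construction, glue the two wedges if there are two, lower the top vertex to i, and attach a new ray in its corner. This always gives a simple strip with H terminal. ∎

**Proposition 8.**

(a) Simple odd wedges with 2j triangles are in bijection with Q_j.

(b) Simple strips with even levels μ, μ′ and 2j triangles are in bijection with the following data, for k ≥ 0: a walk of 2k steps ±1 from μ to μ′, and a list of 3k+1 quaternary trees of total size j−k.

In both cases the number of triangles is always even.

*Proof.* (a) By Lemmas 6 and 7, an even wedge amounts to a triangle and two odd wedges. A non-trivial odd wedge amounts to two even wedges, hence to two triangles and four odd wedges.

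(b) Allow levels of any parity. We match strips with ±1 walks from μ to μ′ that carry one odd wedge at each position of even value and two at each position of odd value.

Work at the first hole if μ ≥ μ′, and at the second otherwise. If this hole is terminal, Lemma 7 matches the strip with a decorated walk of length zero.

Otherwise Lemma 6 moves the level of this hole by ±1 and splits off a wedge. That wedge amounts to one odd wedge if the old level was even, and to two if it was odd. Exactly one triangle is used up in either case. On walks, this is the removal of the first position if μ ≥ μ′, and of the last position otherwise. Induction on the number of triangles gives the bijection.

A walk of length 2k between even values carries (k+1)+2k wedges. Apply (a). ∎

## 4. Proof of Theorem 1

### Cutting at the nodes

Label a triangulation G of genus g by distance from a vertex r. The only sink is r, so the mobile M has one boundary walk. By Euler's formula, M is a unicellular map of genus g on the same surface. Conversely, by Lemma 5, every such mobile made of triangles arises from a unique pair (G,r), up to shifting labels. The *scheme of (G,r)* is the coloured scheme of M.

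A flat triangle has three links, and any other triangle has two. So a black node is a flat triangle. Give it level λ = 2i if its label is i. Its *cluster* is the triangle itself.

Give a white node of label i the level λ = 2i−1. Each of its core links leads to a triangle labelled (i−1,i,i) or (i−1,i,i−1), and the core continues across the flat side of that triangle. Twice the label of this side is λ+ε, with ε = +1 or −1 respectively. The *cluster* consists of the node and these triangles. At branch ends of black nodes, put ε = 0.

We now cut M into *pieces*.

- Cut the flat links leaving the clusters. On each branch, cap the two loose ends with even holes. This gives the mobile of a strip, possibly a single link between two holes.
- At a white node, take the subtrees between two consecutive core links, together with a copy of the node, and cap it with an odd hole. This gives the mobile of an odd wedge, possibly trivial.

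For a fixed marked coloured scheme, M is therefore equivalent to the following data:

1. node levels λ, even at black nodes and odd at white nodes, up to a common even shift;
2. a sign ε and an odd wedge for each branch end at a white node;
3. for each branch from u to v, with end signs ε and ε′, a strip with levels λ(u)+ε and λ(v)+ε′.

The marking serves to direct the branches canonically.

**Lemma 9.** (G,r) belongs to 𝒫_g(n) if and only if all its pieces are simple.

*Proof.* With the hole sides omitted, each contour of a piece is a factor of the contour of M. So triangle sides glued in a piece are glued in G. A small disc in a piece thus persists in G. Its inner vertices have descents, so it misses r.

Conversely, let D be a small disc of G that misses r. Let x and y be its boundary vertices, possibly equal, with ℓ(x) ≥ ℓ(y). A descending path from an inner vertex reaches the boundary, so inner vertices have labels greater than ℓ(y). Every cycle of the unicellular map M is non-separating, so none is contractible.

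Suppose first that ℓ(x) = ℓ(y). Let M_D be the part of M on the triangles and inner vertices of D. It has one link for each inner edge of D, so its Euler characteristic is 1. It is acyclic, so it is a tree. It is joined to the rest of M only by the one or two links crossing the boundary of D. Hence it contains no node. The white neighbours of its triangles all lie in M_D, so it meets no cluster.

Suppose next that ℓ(x) = ℓ(y)+1. Let M_D consist of the triangles and inner vertices of D, the vertex x, and the links drawn in D. There is one link for each inner edge and one for the boundary up side. Again M_D is a tree. It is attached to the rest of M only at x, so it contains no core link. Its links at x are consecutive.

In both cases M_D lies in a single piece. That piece retains the inner flat pairings of D. It also retains σ(a) for every inner up side a, since σ(a) is a side of a triangle of D.

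Rule (∗) finds the mate of a by crossing only inner edges of D that are flat or higher. By downward induction on height, all inner edges of D are glued in the piece. So the piece contains a small disc. ∎

### Building the unicellular map

A *forest* is a sequence of planted plane trees with two stems per vertex. Such a tree is determined by three forests at its root. A nonempty forest is therefore determined by four forests, so forests with j vertices correspond to Q_j.

By Lemma 9, we may apply Proposition 8 to all pieces. For each strip, group the 2k steps into k consecutive pairs and give three forests to each pair. One forest is left over.

Turn each pair (−,+), with its three forests, into a planted tree. If m pairs remain, the possibly empty runs of (−,+) around them form m+1 new forests. We now have m pairs and 4m+2 forests, and this operation is reversible.

Draw the branch as a path with m inner vertices. For a pair (+,+), (+,−) or (−,−), give the corresponding vertex two left stems, one stem on each side, or two right stems, respectively. Fill its four corners with forests. Send the two remaining forests to the two ends of the branch.

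At a white initial end, add a stem on the left if ε = 1 and on the right otherwise. At a white final end, add a stem on the left if ε′ = −1 and on the right otherwise.

A black node has three corners and has received three forests. A white node with d branch ends has 2d corners, and has received d forests from strips and d from wedges. Insert these forests in a fixed order. The result satisfies (U1) and (U2).

On a branch from u to v, the number of left stems minus the number of right stems is

ε + [(λ(v)+ε′) − (λ(u)+ε)] − ε′ = λ(v) − λ(u).

Condition (U3) says exactly that these differences come from a function λ on the nodes. Such a function can be shifted to have the required parities, because a branch has an odd number of stems exactly when its ends have different colours. Every step is therefore reversible.

Finally, let N be the number of vertices other than black nodes. Each non-node vertex accounts for two triangles, a white node with d branch ends for d, and a black node for one. The sum of d−2 over all nodes is 4g−2. So G has 2N+4g−2 triangles, and N = n−1. ∎

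## 5. Proof of Theorem 2, and enumeration

Let D be a small disc of G with the most triangles. It has two sides, since a disc with one side can be enlarged by the triangle across that side. Collapse D to an edge e, obtaining G′.

A small disc of G′ with e as an inner edge would give a larger small disc of G. Any other small disc of G′ would be a small disc of G missing r. So G′ is essentially simple.

Conversely, insert a triangulated digon in an edge of an essentially simple triangulation. In the universal cover, every loop or pair of parallel edges lies in one copy of the digon. A lift of a small disc is enclosed by such a cycle. So every small disc lies in the inserted digon. This proves uniqueness. It also shows that a digon is admissible exactly when all its own small discs contain r.

View the digon as a plane map with an outer face of degree 2 and a distinguished outer side. Label it by distance from r. Its mobile is a tree, and there are three cases.

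- The distinguished side is flat. Deleting the outer face and capping its two links gives two even wedges.
- The distinguished side is up, or it is down. In each of these two cases the outer face is a leaf, and replacing it by an odd hole gives an odd wedge.

The proof of Lemma 9 applies, with the outer face as the only cluster. So the wedges are simple exactly when no small disc misses r.

The trivial wedge corresponds to a single edge and is excluded. Any other simple wedge has a triangle at A⁻, so the sink r is an inner vertex. The two outer edges cannot be loops, since one of them would bound a small disc missing r. By Proposition 8(a) and its proof, each of the three cases with j inner vertices corresponds to Q_j. ∎

**Enumeration.** Let p_n count 𝒫_g(n) with weights 1/|Aut|, and let R = 1+xR⁴. Automorphisms act freely on the half-edges of the scheme, so Theorem 1 gives

$$\sum_{n\ge1}p_nx^{n-1}=\sum_K\frac{x^{w(K)}}{2e(K)}\sum_\lambda\ \prod_{uv\in E(K)}[z^{\lambda(v)-\lambda(u)}]\ \frac{R^2\,\big(R(z+z^{-1})\big)^{\omega(uv)}}{1-xR^4(z^2+1+z^{-2})}.$$

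Here K ranges over the finitely many marked coloured schemes of genus g whose black nodes have degree 3. It has e(K) edges and w(K) white nodes, and ω(uv) is the number of white ends of uv. The function λ ranges over the integer labellings of the nodes that vanish at the marked node.

Theorem 2 then determines the number T_n of corner-rooted essentially simple triangulations:

$$p_n=\frac{n\,T_n}{6n+12g-12}+\frac32\sum_{j=1}^{n-1}\frac1{3j+1}\binom{4j}{j}\,T_{n-j}.$$

For g = 1 we get p₁ = 1/6 and p₂ = 19/6, hence T₁ = 1 and T₂ = 10, in agreement with [FL].

## 6. Proof of Theorem 3

Choose any vertex r. The mobile and its O(g) pieces are found in linear time, with rays stored implicitly. Recomputing labels at every step of Section 3 could take quadratic time. We avoid this using the following known result.

> A simple plane triangulation has a unique orientation of its inner edges in which every inner vertex has outdegree 3 and no directed cycle is clockwise. It can be computed in linear time (see [PS] and [DGL, §1]).

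### Wedges in linear time

Every simple wedge has an orientation with these properties:

1. Both borders point downward. The base points from A to B unless the wedge is trivial.
2. Vertices of the falling border have outdegree 1. In an even wedge, A has outdegree 2. All other vertices have outdegree 3.
3. No directed cycle is clockwise.

We build it along the inverse steps of Lemma 6, directing each new edge from A to A⁻. Vertices on the falling border of X₋ keep the outdegree they had in X₊. In an even step A gets outdegree 1+1, and in an odd step it gets 2+2−1. This gives properties 1 and 2.

A clockwise cycle cannot use an edge of the rising border, since such an edge has the hole on its right. No other edge leads from the seam into X₋. So the cycle would lie in X₋ or in X₊, and property 3 follows by induction.

The tree of the wedge can be read from this orientation in linear time. For an even subwedge, the triangle left of A→A⁻ gives the bases of its two odd subwedges. An odd subwedge is non-trivial exactly when its base edge is directed along the base. In that case, the two other edges leaving the origin of the base locate its two even subwedges.

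The *depth* of an even wedge is ℓ(A) minus the label at which its borders meet. At depth 1 the wedge is a simple plane triangulation with a ray attached. The quoted result then computes the orientation.

At greater depth, use the wedge as X₊ in an inverse odd step, with X₋ a single triangle. Use the result as X₊ in an inverse even step, with X₋ trivial. This adds two triangles, reduces the depth by one, and keeps the original tree as a subtree. The depth is at most linear in the size, so repeating this reaches depth 1 in linear time. An odd wedge is first combined with a trivial one to make an even wedge.

### Strips in linear time

On the mobile path between the two holes, choose a flat link of minimum label j. Cut it and cap both ends with even holes. The two resulting strips are simple, by the first paragraph of the proof of Lemma 9. We encode each separately, taking the new hole, of level 2j, as its second hole.

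In each strip the mobile path separates the two rays. Its flat links and white vertices have labels at least j. So every path in the strip between the two rays visits a label at least j. This remains true after each step, because steps only delete, cut and raise. The boundary of a hole is such a path, so all levels stay at least 2j−1.

The recursion of Proposition 8(b) therefore has at most three phases. It works at the first hole until its level is 2j−1, then at the second hole until its level is 2j−1, and then at the first hole until the end. It suffices to perform one phase in linear time.

Let H be the working hole. We fill the other hole H′ with a *ladder*.

- Choose a label h₀ just below all triangles and bases.
- For h₀ < h ≤ ℓ(A′), add a vertex c_h of label h inside H′. Join it to c_{h−1} and to the vertices of labels h and h−1 on both borders of H′.
- Identify the two rays from label h₀ downward. The three descents of the lowest new vertex are replaced by a single edge to the merged ray.
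- If H′ is odd, join B′ to the highest new vertex.

The result is a simple wedge of linear size.

While H has maximum level, a non-terminal step of the strip is also the step of this wedge. Indeed, it uses the same triangle or flat edge and leaves the labels on H′ unchanged. Its geodesic cannot enter the ladder: the only old vertex with a new descent is the top of an odd H′, and there the base of H′ is met first.

At a terminal state, the step of the wedge removes a ladder triangle in the even case. In the odd case it cuts along a flat edge inside the ladder, and so separates ladder triangles.

We therefore compute the tree of the filled wedge and follow it toward the ladder triangles. We stop when a step would remove or separate ladder triangles, or when the levels end the phase. This yields all the steps and side trees of the phase. We recover the remaining strip by decoding the remaining subtree and deleting the ladder. Lemma 7 is applied once, in linear time.

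### Decoding

The inverse steps need no interior labels. Store each border as a linked list ending where its ray begins. To glue two borders, merge edges from the top until one list ends. Then append the rest of the other list, in constant time, to the border sharing the exhausted ray.

Each merge destroys an edge and each step creates O(1) edges, so the total time is linear. Breadth-first search restores the labels of the pieces. We then reassemble the mobile and close it with a stack, as in Lemma 5.

### Code length

The data of Proposition 8(b) consist of k items, each a four-way choice and three trees, followed by one more tree. This is a quaternary tree of size j with a marked vertex at depth k.

So G is described by O(g) quaternary trees of total size at most n+O(g), together with the marks, the signs and the coloured scheme. The last three cost O(g log(n+g)) bits. The node levels are determined by these data.

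Write the trees in preorder, with 1 for an internal vertex and 0 for a leaf. The word has at most n+O(g) ones and 3n+O(g) zeros. Apply arithmetic coding [WNC] with probabilities 1/4 and 3/4 and registers of Θ(log(n+g)) bits. This takes linear time and uses at most

n(2 + 3·log₂(4/3)) + O(g + log(n+g))

bits. The coefficient of n equals log₂(256/27).

For the lower bound, take a one-vertex triangulation of genus g. It is essentially simple, because a small disc needs an inner vertex. Fill one face with any simple plane triangulation having n−1 inner vertices. There are Θ(n^{−5/2}(256/27)ⁿ) choices [Tu]. Each result is essentially simple and arises at most polynomially many times. So n·log₂(256/27) − O(log(n+g)) bits are necessary. ∎

## 7. Proof of Theorem 4

We first triangulate a pair of pants. Take vertices a, b, c, boundary loops α, β, γ at a, b, c respectively, and two edges between each pair of vertices. The five faces are

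(α, ab₁, ab₂), (β, bc₁, bc₂), (γ, ca₁, ca₂), (ab₁, bc₁, ca₁), (ab₂, bc₂, ca₂).

Take 2g−2 copies. Join their boundary loops in pairs, following a connected cubic multigraph, by annuli made of two triangles each. This gives a triangulation of genus g in which every loop is non-contractible.

Every vertex has degree 8. Two edge ends belong to its loop, four lie on the pants side of the loop, and two lie on the annulus side.

In a triangulated k-gon, Euler's formula gives

$$\sum_{v\text{ inner}}(6-\deg v)+\sum_{c\text{ boundary corner}}(3-t_c)=6,$$

where t_c ≥ 1 is the number of triangle corners at c. If all inner degrees are 8, this forces 2k ≥ 6. So our triangulation is essentially simple.

Consider an orientation with all outdegrees divisible by 3. The average outdegree is 4, so some vertex v has outdegree at least 6, hence indegree at most 2. Its loop accounts for one incoming edge end. Therefore, on at least one side of the loop, all other edges at v are outgoing.

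On that side, the first and last corners at v belong to the same triangle, the one bordering the loop. The duals of these outgoing edges thus form a directed cycle, of length 4 or 2. It is homotopic to the loop, so it is non-contractible. ∎

The example uses non-contractible loops and multiple edges, which the conjecture allows. It does not settle the restriction of the conjecture to simple graphs.
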